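\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\AC}{\mathcal A}
\newcommand{\BC}{\mathcal B}
\newcommand{\DC}{\mathcal D}
\newcommand{\EC}{\mathcal E}
\newcommand{\KC}{\mathcal K}
\newcommand{\LC}{\mathcal L}
\newcommand{\RC}{\mathcal R}
\newcommand{\TC}{\mathcal T}

\begin{document}
\title[Eigenvalue densities for disordered wires]
{Eigenvalue densities for disordered wires with time-reversal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the mean density of transmission eigenvalues for the
Dorokhov--Mello--Pereyra--Kumar equation with $\beta=1$ and $\beta=4$.
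This equation describes a disordered wire, and for $\beta=2$ the density
has been known since 1995. Our formulas hold for every number of channels
and every length, and involve only Gamma and Legendre functions. They also
cover symplectic wires with a perfectly conducting channel. In the limit of
thick wires they give the density throughout the crossover from diffusion
to localization.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and statement of the problem}\label{SectionProblem}
Coherent transport through a disordered wire is governed by its
transmission eigenvalues $T_1,\ldots,T_N\in(0,1]$. The conductance is
proportional to $\sum T_i$, the shot noise to $\sum T_i(1-T_i)$, and each
higher cumulant of the transferred charge is again a linear statistic of
the $T_i$. The averages of all these quantities are therefore determined
by one function, the mean eigenvalue density. See Beenakker
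\cite{beenakker} for a review.

The standard model for the dependence of the $T_i$ on the length of the
wire is the equation of Dorokhov \cite{dorokhov} and of Mello, Pereyra and
Kumar \cite{mpk} (DMPK). Put $x_i=2/T_i-1$ and $\sigma(x)=x^2-1$. The
equation says that $(x_1,\ldots,x_N)$ is the diffusion on $[1,\infty)^N$
that starts at $(1,\ldots,1)$ and has the generator
\begin{equation}\label{EqL}
\LC=\sum_{i}\left(\sigma(x_i)\partial_i^2+2x_i\partial_i
+2\varepsilon(x_i+1)\partial_i\right)
+\beta\sum_{i\neq j}\frac{\sigma(x_i)}{x_i-x_j}\,\partial_i .
\end{equation}
In the original equation $\varepsilon=0$, and the time is
$t=2s/(\beta N+2-\beta)$, where $s$ is the length in mean free paths.
The index $\beta$ equals $2$ if time-reversal symmetry is broken.
Otherwise it equals $1$, or $4$ in the presence of spin-orbit scattering.
For $\beta=4$ we also allow $\varepsilon=1$. This is Takane's equation
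\cite{takane} for an odd number of channels, where one further eigenvalue
is identically equal to $1$. Throughout the paper
\[
n=N\quad(\beta=1),\qquad n=2N+\varepsilon\quad(\beta=4).
\]
In these two cases the diffusion is the radial part of Brownian motion
started at the origin of $Sp(2n,\R)/U(n)$ and of $SO^*(2n)/U(n)$,
respectively, see H\"uffmann \cite{huffmann} and Caselle \cite{caselle}.
We take this as its definition.

For $t>0$ define the density $\rho_{\beta,n}(x,t)$ by
\[
\E\sum_{i=1}^N f(x_i(t))=\int_1^\infty f(x)\rho_{\beta,n}(x,t)\,dx .
\]
The density of the $T_i$ is then $2T^{-2}\rho_{\beta,n}(2/T-1,t)$.
For $\beta=2$ the particles are free fermions, and the density was found by
Frahm \cite{frahm}. For $\beta=1,4$ the particles interact. Their density
has been known in the limits of short and long wires, but to our knowledge
no explicit formula was available at intermediate lengths, even for
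$N\to\infty$. The problem is to find such a formula.

\subsection{Summary of results}
\subsubsection{Formulas for the density}
Theorem \ref{MainTheorem} solves this problem for all $n$ and $t$.
For $\beta=1$ the density is a finite sum of single and double integrals
of Legendre functions. For $\beta=4$ it is a finite sum of single
integrals. Apart from the range of summation, $n$ enters only through
ratios of Gamma functions. Correlation functions of higher order are not
computed here.

\subsubsection{An intertwining operator}
The density is obtained from the average of a ratio of characteristic
polynomials, which solves an evolution equation in three variables.
Theorem \ref{TheoremS} gives an explicit differential operator of order
four that reduces this equation to one with separated variables.
The average itself is computed in Propositions \ref{PropOrthogonal} and
\ref{PropSymplectic}.

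\subsubsection{Thick wires}
Theorem \ref{TheoremThick} gives the limit of the density as $n\to\infty$
with $t$ fixed. In this regime the length of the wire is comparable with
the localization length.

\subsection{Remarks on related works}
\subsubsection{}
Beenakker and Rejaei \cite{br} solved the DMPK equation for $\beta=2$, and
Frahm \cite{frahm} deduced the correlation functions. Rejaei \cite{rejaei}
obtained the same density for thick wires from the supersymmetric sigma
model. The recent work of Wang and Wolfs \cite{wangwolfs} on local
statistics also concerns $\beta=2$. Lamacraft, Simons and Zirnbauer
\cite{lsz} found exact densities for those superconducting and chiral
classes whose sigma model takes values in a supergroup.

\subsubsection{}
For $\beta=1,4$ Caselle \cite{caselle} wrote the joint density as an
$N$-fold spectral integral of zonal spherical functions of rank $N$.
These functions are not known in closed form, and explicit expressions
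were extracted only in the metallic and insulating limits.

\subsubsection{}
Zirnbauer \cite{zirnbauer} and Mirlin, M\"uller-Groeling and Zirnbauer
\cite{mmz} computed the first two moments of the conductance of a thick
wire by Fourier analysis on Efetov's superspaces. Brouwer and Frahm
\cite{bf} identified this theory with the DMPK equation and corrected the
result for $\beta=4$. Our generating function is of the type used in
\cite{rejaei,bf}. The denominators $\Pi_l\Pi_{l+1}$ below, and the
additional single integral for $\beta=1$, already appear in
\cite{zirnbauer,mmz}. Those moments require only the first Taylor
coefficients of the spherical functions of the superspace at the origin.
The density requires these functions near a whole line, and Theorem
\ref{TheoremS} supplies them in closed form. Our proofs use no superanalysis.

\subsubsection{}
The operator $\AC$ of Section \ref{SectionRatios} is a deformed
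Calogero--Moser operator in the sense of Sergeev and Veselov \cite{sv}.
Proposition \ref{PropDuality} belongs to a known family of kernel
identities, see Halln\"as and Langmann \cite{hl}. The idea of intertwining
such an operator with a simpler one is also known. For rational potentials
see Chalykh, Feigin and Veselov \cite{cfv}, and Berest and Chalykh
\cite{bc}. Flat analogues of our eigenfunctions were computed by Guhr and
Kohler \cite{gk}.

\section{Legendre functions}\label{SectionLegendre}
Our references for special functions are \cite{dlmf,gr}. Let
$\Delta=\partial_x\sigma(x)\partial_x$. The Legendre function
$P_j=P_{-1-j}$, $j\in\C$, satisfies $\Delta P_j=j(j+1)P_j$ and $P_j(1)=1$.
With three degrees $j,k,l$ we always associate
\[
a=j(j+1),\quad b=k(k+1),\quad c=l(l+1),\qquad \xi=j+k+1,\quad \eta=j-k,
\]
\[
\Pi_m=(m^2-\xi^2)(m^2-\eta^2)=m^4-(2a+2b+1)m^2+(a-b)^2 .
\]
When $\Pi_m$ is applied to a function of $u,v$, the letters $a,b$ stand for
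$\Delta_u,\Delta_v$. We also set
\[
\gamma_n(\xi)=\Gamma\Big(\frac{n+1+\xi}{2}\Big)\Gamma\Big(\frac{n+1-\xi}{2}\Big),
\qquad
\Omega=\frac{\gamma_n(\xi)\gamma_n(\eta)}{\gamma_n(l)\gamma_n(l+1)} .
\]
By the duplication formula,
\begin{equation}\label{EqDuplication}
\gamma_n(l)\gamma_n(l+1)=2^{1-2n}\pi\,\Gamma(n+l+1)\Gamma(n-l).
\end{equation}
Let $I_n$ be the set of pairs of integers $j,k\geq0$ with $j+k\leq n-2$ and
$j+k\equiv n \pmod 2$.

Write $p_\nu=P_{-1/2+i\nu}$, and let $d\mu(\nu)=\nu\tanh(\pi\nu)\,d\nu$ on
$(0,\infty)$. The Mehler--Fock transform
$\hat f(\nu)=\int_1^\infty fp_\nu\,dx$ is inverted by
$f=\int\hat fp_\nu\,d\mu$. We use the following convention.
\begin{itemize}
\item In an integral over $\nu_1,\nu_2$ we put $j=-\frac12+i\nu_1$ and
$k=-\frac12+i\nu_2$.
\item In a sum over $I_n$ of integrals over $\nu$ we put $l=-\frac12+i\nu$.
\end{itemize}
Mehler's formulas \cite[\S14.20]{dlmf} read
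\begin{equation}\label{EqMehler}
p_\nu(u)=\frac{\cosh\pi\nu}{\pi}\int_1^\infty\frac{p_\nu(x)\,dx}{x+u},
\qquad
\frac1{u+v}=\int\frac{\pi\,p_\nu(u)p_\nu(v)}{\cosh\pi\nu}\,d\mu(\nu).
\end{equation}

\begin{prop}\label{PropExpansions}
For $u,v,y\geq1$ and integers $n\geq2$, $m\geq0$,
\begin{align}
(u+v)^{-m-2}&=\frac{2^{m-1}}{\pi\,m!\,(m+1)!}
\iint\gamma_m(\xi)\gamma_m(\eta)P_j(u)P_k(v)\,d\mu(\nu_1)d\mu(\nu_2),
\label{EqE1}\\
(1+y)^{-m-1}&=\frac{1}{2^m\,m!^2}
\int\big|\Gamma(m+\tfrac12+i\nu)\big|^2p_\nu(y)\,d\mu(\nu),\label{EqE2}\\
(u+v)^{n-2}&=\frac{\pi\,(n-2)!\,(n-1)!}{2^n}\sum_{(j,k)\in I_n}
\frac{(2j+1)(2k+1)}{\gamma_n(\xi)\gamma_n(\eta)}P_j(u)P_k(v),\label{EqE3}\\
(1+y)^m&=\sum_{l=0}^m\frac{2^m\,m!^2\,(2l+1)}{(m-l)!\,(m+l+1)!}P_l(y).
\label{EqE4}
\end{align}
\end{prop}
\begin{proof}
The Mehler--Fock transform of $e^{-\tau x}$ is
$\sqrt{2/(\pi\tau)}\,K_{i\nu}(\tau)$. Write the negative powers as Laplace
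integrals and use the Mellin transforms of
$K_{i\nu_1}(\tau)K_{i\nu_2}(\tau)$ and $e^{-\tau}K_{i\nu}(\tau)$
\cite[6.576.4, 6.621.3]{gr}. This gives \eqref{EqE1} and \eqref{EqE2}.
For \eqref{EqE3}, multiply two copies of
$e^{\tau u}=\sqrt{\pi/(2\tau)}\sum(2j+1)I_{j+1/2}(\tau)P_j(u)$ and extract
the coefficient of $\tau^{n-2}$ by \cite[10.31.3]{dlmf}.
Rodrigues' formula gives \eqref{EqE4}.
\end{proof}

Two further facts will be used. First, by Laplace's integral, $P_j(u)$ and
each of its derivatives grow at most polynomially in $j$ and $u$, when
$u\geq1$ and $j$ lies in a vertical strip. Our spectral integrals contain
Gamma factors that decay exponentially, so they may be differentiated
under the integral sign, and their contours may be moved.

Second, let $\TC$ be the space of functions
\[
\iint_{\R^2}\varphi(\nu_1,\nu_2)\,p_{\nu_1}(u)p_{\nu_2}(v)\,d\nu_1d\nu_2,
\]
where $\varphi$ is measurable, bounded and exponentially decreasing.
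We may take $\varphi$ even in each variable, and then it is
\emph{unique} up to a null set. Indeed, $p_\nu(\cosh r)$ is an Abel
transform of $\cos\nu r$ by the Mehler--Dirichlet formula, and the Abel and
cosine transforms are injective.

\section{Main result}
Set
\begin{equation}\label{EqW}
W_{jkl}(x)=(a-b-c)(x^2-1)P_j'(x)P_l'(x)+c(c-a-b)P_j(x)P_l(x).
\end{equation}

\begin{thm}\label{MainTheorem}
Let $N\geq1$, $t>0$ and $x>1$.

a) For $\beta=1$,
\begin{multline*}
\rho_{1,n}(x,t)=\frac12\int_0^\infty\frac{\gamma_n(2i\nu)}{\gamma_n(1)}
\tanh(\pi\nu)\sinh(\pi\nu)\,e^{-t(\nu^2+1/4)}p_\nu(x)\,d\nu\\
+\frac4\pi\sum_{l=1}^{n-1}(-1)^l(2l+1)\iint
\frac{\Omega\,W_{jkl}(x)}{\Pi_l\Pi_{l+1}}\,e^{t(a+b-c)/2}
\cosh(\pi\nu_1)\,d\mu(\nu_1)d\mu(\nu_2),
\end{multline*}
where $j=-\frac12+i\nu_1$ and $k=-\frac12+i\nu_2$.

b) For $\beta=4$,
\[
\rho_{4,n}(x,t)=\frac2\pi\sum_{(j,k)\in I_n}(-1)^j(2j+1)(2k+1)\int
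\frac{W_{jkl}(x)}{\Omega\,\Pi_l\Pi_{l+1}}\,e^{t(c-a-b)}
\cosh(\pi\nu)\,d\mu(\nu),
\]
where $l=-\frac12+i\nu$.
\end{thm}

\begin{rem}
1) The integrands are not singular. We have $\Pi_l\Pi_{l+1}\geq16$ in a),
and $\Pi_l\Pi_{l+1}=|\Pi_l|^2\geq2^{-8}$ in b).\\
2) For $N=1$ and $\varepsilon=0$ both formulas reduce to
$\int e^{-t(\nu^2+1/4)}p_\nu(x)\,d\mu(\nu)$, the radial heat kernel of the
hyperbolic plane.\\
3) For odd $n$ the perfectly conducting channel is not counted in
$\rho_{4,n}$.
\end{rem}

\section{Ratios of characteristic polynomials}\label{SectionRatios}
Let $u=\cosh r_1$, $v=\cosh r_2$, $z_{1,2}=\cosh(r_1\pm r_2)$ and $y\geq1$.
Put
\[
Q(x)=(x+z_1)(x+z_2)=x^2+2uvx+u^2+v^2-1,\qquad \psi=\frac{1+y}{u+v},
\]
\[
\Lambda=(y-z_1)(y-z_2)=u^2+v^2+y^2-2uvy-1 .
\]
Define
\[
F=\prod_{i=1}^N\frac{x_i+y}{\sqrt{Q(x_i)}}\quad(\beta=1),\qquad
F=\psi^{-\varepsilon}\prod_{i=1}^N\frac{Q(x_i)}{(x_i+y)^2}\quad(\beta=4),
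\]
and let $Z_t(u,v,y)$ be the expectation of $F$ at time $t$. Thus
$Z_0=\psi^n$ for $\beta=1$, and $Z_0=\psi^{-n}$ for $\beta=4$.

We also write $(u_1,u_2,u_3)=(u,v,y)$. For $\{p,q,r\}=\{1,2,3\}$ let
\[
\partial_p=\partial/\partial u_p,\quad \sigma_p=\sigma(u_p),\quad
w_p=u_p-u_qu_r=\tfrac12\partial_p\Lambda,\quad (e_1,e_2,e_3)=(1,1,-1).
\]
Introduce the operator
\begin{equation}\label{EqA}
\AC=\frac{\Lambda^2}{\sigma_3}\sum_{p=1}^3e_p\,\partial_p\,
\frac{\sigma_3\sigma_p}{\Lambda^2}\,\partial_p .
\end{equation}

\begin{prop}\label{PropDuality}
We have $\LC F=\frac12\AC F$ for $\beta=1$, and $\LC F=-\AC F$ for
$\beta=4$.
\end{prop}
\begin{proof}
Let $\varepsilon=0$ first. Put $z_3=y$ and $\theta=\beta/2$. Then
$F=\prod_{i,\alpha}(x_i+z_\alpha)^{m_\alpha}$, where
$m=(-\frac12,-\frac12,1)$ or $m=(1,1,-2)$. In both cases
$\sum m_\alpha=0$ and $m_\alpha-1+\theta=\theta/m_\alpha$.
For $g(z)=\sum_i(x_i+z)^{-1}$, partial fractions give
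\begin{align*}
\sum_i\frac{\sigma(x_i)}{(x_i+z)(x_i+z')}
&=N-\frac{\sigma(z)g(z)-\sigma(z')g(z')}{z-z'},\\
2\sum_{i\neq j}\frac{\sigma(x_i)}{(x_i-x_j)(x_i+z)}
&=N(N-1)-\sigma(z)\big(g(z)^2+g'(z)\big).
\end{align*}
Insert these, and $\sum x_i/(x_i+z)=N-zg(z)$, into $F^{-1}\LC F$. The
constant terms cancel because $\sum m_\alpha=0$. With
$g_\alpha=g(z_\alpha)$ we get
\[
\frac{\LC F}{F}=-\sum_\alpha\Big[\theta\sigma(z_\alpha)
(m_\alpha g_\alpha^2+g_\alpha')+2m_\alpha^2z_\alpha g_\alpha
+2\sum_{\alpha'\neq\alpha}
\frac{m_\alpha m_{\alpha'}\sigma(z_\alpha)g_\alpha}{z_\alpha-z_{\alpha'}}\Big].
\]
Since $\partial_{z_\alpha}F=m_\alpha g_\alpha F$, this says that
$\LC F=\DC F$, where
\begin{equation}\label{EqD}
\DC=-\sum_\alpha\Big[\frac{\theta}{m_\alpha}\sigma(z_\alpha)\partial_{z_\alpha}^2
+2m_\alpha z_\alpha\partial_{z_\alpha}
+2\sum_{\alpha'\neq\alpha}
\frac{m_{\alpha'}\sigma(z_\alpha)}{z_\alpha-z_{\alpha'}}\partial_{z_\alpha}\Big].
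\end{equation}
The operator $\DC$ for $\beta=4$ is $-2$ times that for $\beta=1$. The
latter equals $\frac12\AC$, because
\[
\sum_{\alpha=1,2}\big(\sigma(z_\alpha)\partial_{z_\alpha}^2
+z_\alpha\partial_{z_\alpha}\big)=\tfrac12(\partial_{r_1}^2+\partial_{r_2}^2),
\qquad z_1-z_2=2\sinh r_1\sinh r_2 .
\]

If $\varepsilon=1$, the additional drift in \eqref{EqL} acts on the product
as $-2\sum(z_\alpha-1)\partial_{z_\alpha}$. By \eqref{EqD}, the function
$\psi^{-1}=\prod(1+z_\alpha)^{m_\alpha/2}$ is annihilated by $\DC$. Hence
$\psi\circ\DC\circ\psi^{-1}=\DC-2\sum(z_\alpha-1)\partial_{z_\alpha}$, which
proves the claim in this case too.
\end{proof}

The polar part of \eqref{EqD} has the following consequence. If $G$ is
smooth and $\AC G$ extends continuously across $\Lambda=0$, then for
$u,v>1$, $u\neq v$,
\begin{equation}\label{EqWard}
2\partial_{z_\alpha}G+\partial_yG=0\quad\text{at }y=z_\alpha,\qquad\alpha=1,2.
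\end{equation}

Call a function of $(t,u,v,y)$ \emph{admissible} if it has the following
two properties. It is a polynomial of bounded degree in $y$ (for $\beta=1$)
or in $u,v$ (for $\beta=4$). Its coefficients are $C^1$ in $t\geq0$ and
$C^2$ in the remaining variables up to the boundary, and they grow at most
polynomially, locally uniformly in $t$.

\begin{lem}\label{LemmaUnique}
$Z_t$ is the only admissible function with initial value $Z_0$ that solves,
for $\Lambda\neq0$, the equation $\partial_tZ=\frac12\AC Z$ (if $\beta=1$)
or $\partial_tZ=-\AC Z$ (if $\beta=4$).
\end{lem}
\begin{proof}
The coefficients of $F$ are bounded, and they are smooth symmetric
functions of the $x_i$ whose derivatives grow at most polynomially. All
moments of the $x_i(t)$ are finite, since the heat kernel has Gaussian tails
in the distance. So $Z_t$ is admissible, and $\partial_tZ_t=\E\,\LC F$.
Proposition \ref{PropDuality} gives the equation.

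Consider the difference of two solutions. For $\beta=1$ let $Dy^d$ be its
leading term. Letting $y\to\infty$ in the equation gives
\[
2\partial_tD=\big(\Delta_u+\Delta_v-d(d-1)\big)D .
\]
For $\beta=4$ take the leading coefficient in $u$, and then its leading
coefficient $D$ in $v$. In the same way
$\partial_tD=(\sigma(y)\partial_y^2+4y\partial_y+\mathrm{const})D$.
In both equations the normal diffusion coefficient vanishes on the
boundary, and the drift points inward. Choose $m$ and then $C$ large. The
maximum principle bounds $|D|$ by $\delta e^{Ct}(uv)^m$, respectively by
$\delta e^{Ct}y^m$, for every $\delta>0$. Thus $D=0$.
\end{proof}

To solve the equation we compare $\AC$ with an operator whose variables
separate. Put
\[
M_1=\sigma_1\partial_1,\quad M_2=\sigma_2\partial_2,\quad
M_3=-\partial_3\circ\sigma_3,\qquad C_p=e_p\partial_pM_p,\qquad
\BC=C_1+C_2-C_3 .
\]
The function $\phi_{jkl}=P_j(u)P_k(v)P_l'(y)$ is an eigenfunction of
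$C_1,C_2,C_3$ with eigenvalues $a,b,c$. Let
$\kappa_p=C_p-C_q-C_r$ and $\KC=\sum_p\kappa_pC_p$, and define
\begin{align}
S&=\Lambda\KC-2\sum_pw_pM_p\kappa_p-4M_1M_2M_3,\label{EqS}\\
S^*&=\Big(\KC\Lambda-2\sum_p\kappa_pM_p^\dagger w_p
-4M_1^\dagger M_2^\dagger M_3^\dagger\Big)\Lambda^{-2},
\qquad M_p^\dagger=-e_p\,\partial_p\circ\sigma_p .\label{EqSstar}
\end{align}
All products here are compositions of operators.

\begin{thm}\label{TheoremS}
a) $\AC S=S\BC$ and $S^*\AC=\BC S^*$.

b) $S^*S\,\phi_{jkl}=\Pi_l\Pi_{l+1}\,\phi_{jkl}$ for all $j,k,l\in\C$.

c) For every $\lambda\in\C$,
\[
S^*\psi^\lambda=4\lambda^2(\lambda^2-1)\,
\frac{(1+y)^{\lambda-2}}{(u+v)^{\lambda+2}} .
\]
\end{thm}

In particular, $\Phi_{jkl}=S\phi_{jkl}$ satisfies
$\AC\Phi_{jkl}=(a+b-c)\Phi_{jkl}$. With $f=P_j(u)$, $g=P_k(v)$, $h=P_l(y)$
we have
\begin{equation}\label{EqPhi}
\Phi_{jkl}=\big(\KC\Lambda fg-2\kappa_1w_1\sigma_1f'g
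-2\kappa_2w_2\sigma_2fg'\big)h'
+2c\big(\kappa_3w_3fg+2\sigma_1\sigma_2f'g'\big)h,
\end{equation}
where $\kappa_p$ and $\KC$ are evaluated at $(a,b,c)$. On the line $v=1$,
$y=u$ this gives
\begin{equation}\label{EqLine}
\Phi_{jkl}(u,1,u)=0,\qquad \partial_y\Phi_{jkl}(u,1,u)=2W_{jkl}(u).
\end{equation}
We need one more family of eigenfunctions. Take $j=k=-\frac12+i\nu$, divide
\eqref{EqPhi} by $-4ac$, and let $l\to0$. The limit is
\[
\Psi_\nu=(y-uv)\,p_\nu(u)p_\nu(v)
+\frac{\sigma(u)\sigma(v)\,p_\nu'(u)p_\nu'(v)}{\nu^2+1/4},
\]
and it satisfies $\AC\Psi_\nu=-2(\nu^2+\frac14)\Psi_\nu$.

\section{Proof of Theorem \ref{TheoremS}}
\subsection*{Part a)}
Expanding \eqref{EqA}, we have
\[
\AC=\BC+2-4\Lambda^{-1}X,\qquad X=\sum_pw_pe_p\sigma_p\partial_p .
\]
It suffices to check $\AC S=S\BC$ on local joint eigenfunctions $\phi$,
$C_p\phi=c_p\phi$, since their linear combinations realize every finite jet
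at a generic point. Then $\kappa_p$ and $\KC$ are numbers, with
$\kappa_p+\kappa_q=-2c_r$. Write $\phi_I=(\prod_{p\in I}M_p)\phi$, so that
\[
S\phi=\KC\Lambda\phi-2\sum_p\kappa_pw_p\phi_p-4\phi_{123}.
\]
With $\EC=2+\sum e_p(C_p-c_p)$, we must show that
$\frac14\EC S\phi=\Lambda^{-1}XS\phi$.

Let $A$ be a function, and let primes denote $\partial_p$. The definitions
give, for $p\notin I$,
\begin{align*}
e_p\sigma_p\partial_p\phi_I&=\phi_{I\cup p}+(1-e_p)u_p\phi_I,\\
e_p(C_p-c_p)(A\phi_I)&=\big(e_p\sigma_pA''+(1+e_p)u_pA'\big)\phi_I
+2A'\phi_{I\cup p},
\end{align*}
and for $p\in I$,
\begin{align*}
e_p\sigma_p\partial_p\phi_I&=c_p\sigma_p\phi_{I\setminus p},\\
e_p(C_p-c_p)(A\phi_I)&=\big(e_p\sigma_pA''+(3e_p-1)u_pA'+(e_p-1)A\big)\phi_I\\
&\quad+2c_p(\sigma_pA'+u_pA)\phi_{I\setminus p}.
\end{align*}
Put $\tau=1-u_1u_2u_3$, $\omega=\sum(1+e_p)\sigma_p+2\tau$ and
$\tilde w_p=e_pu_p-u_qu_r$. We use $\sum e_p=1$ and the identities
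\[
w_p^2=\Lambda+\sigma_q\sigma_r,\quad w_pw_q=\sigma_rw_r-u_r\Lambda,\quad
u_pw_p=\sigma_p+\tau,\quad \Lambda=\textstyle\sum_p\sigma_p+2\tau .
\]
The rules above then yield
\begin{align*}
\EC(\Lambda\phi)&=4\textstyle\sum_pw_p\phi_p+4(\omega+\tau)\phi,\\
\EC(w_p\phi_p)&=-2u_r\phi_{pq}-2u_q\phi_{pr}+4\tilde w_p\phi_p
+2c_p(2\sigma_p+\tau)\phi,\\
\EC\phi_{123}&=2\textstyle\sum_pc_pu_p\phi_{qr},\\
X(\Lambda\phi)&=\Lambda\textstyle\sum_pw_p\phi_p
+(\Lambda\omega+2\sigma_1\sigma_2\sigma_3)\phi,\\
X(w_p\phi_p)&=w_pw_q\phi_{pq}+w_pw_r\phi_{pr}+\Lambda\tilde w_p\phi_p
+c_p(\Lambda\sigma_p+\sigma_1\sigma_2\sigma_3)\phi,\\
X\phi_{123}&=\textstyle\sum_pc_p\sigma_pw_p\phi_{qr}.
\end{align*}
Combine these with the coefficients $\KC$, $-2\kappa_p$, $-4$. Both
$\frac14\EC S\phi$ and $\Lambda^{-1}XS\phi$ turn out to equal
\[
-4\sum_pc_pu_p\phi_{qr}+\sum_p(\KC w_p-2\kappa_p\tilde w_p)\phi_p
+\Big(\KC\omega-2\sum_p\kappa_pc_p\sigma_p\Big)\phi .
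\]
This proves $\AC S=S\BC$.

Now take formal adjoints with respect to $\sigma_3\,du\,dv\,dy$. The $C_p$
are symmetric, and the adjoint of $M_p$ is $M_p^\dagger$, so the adjoint of
$S$ is $S^*\Lambda^2$. By \eqref{EqA} the adjoint of $\AC$ is
$\Lambda^{-2}\AC\Lambda^2$. Hence $S^*\AC=\BC S^*$.

\subsection*{Part b)}
If $c=m(m+1)$, then $\KC-2m\kappa_3=\Pi_m$. Also
$C_3y^d=(d+1)(d+2)y^d+O(y^{d-2})$. Therefore, for $A=A(u,v)$ and
$y\to\infty$,
\begin{equation}\label{EqTop}
S(y^dA)=y^{d+2}\,\Pi_{d+2}A+O(y^{d+1}),\qquad
S^*(y^dA)=y^{d-2}\,\Pi_{d-1}A+O(y^{d-3}).
\end{equation}
The product $\Pi_l\Pi_{l+1}$ is invariant under $l\mapsto-1-l$, so it is a
polynomial $\Xi(a,b,c)$. The operator $Y=S^*S-\Xi(C_1,C_2,C_3)$ commutes
with $\BC$, by a). By \eqref{EqTop} it has an expansion
\[
Y(y^dA)=\sum_{m\geq1}y^{d-m}\,Y_m(d)A,
\]
where the $Y_m(d)$ are differential operators in $u,v$ that depend
polynomially on $d$. Suppose that $Y_m$ is the first nonzero one. The
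relation $\BC Y=Y\BC$ gives
\[
[C_1+C_2,Y_m(d)]=-m(2d+3-m)\,Y_m(d).
\]
The right side has larger degree in $d$ than the left side, which is
impossible. Hence $Y=0$.

\subsection*{Part c)}
After division by $\psi^\lambda$ both sides are polynomials in $\lambda$.
So we may assume that $\lambda=N\geq2$ is an integer. Then $U=S^*\psi^N$ is
a rational function, with only powers of $\Lambda$ and $u+v$ in its
denominator.

We claim that $U$ has no pole on the irreducible surface $\Lambda=0$. The
operator $\LC$ preserves symmetric analytic functions of the $x_i$. By
Proposition \ref{PropDuality} with $\beta=1$, the function
$\AC^m\psi^N=2^m(\LC^mF)(1,\ldots,1)$ is therefore regular on this surface
for every $m$. Hence the order of the pole of $\BC^mU=S^*\AC^m\psi^N$ is
bounded independently of $m$. On the other hand,
\[
\sum_pe_p\sigma_p(\partial_p\Lambda)^2\equiv4\sigma_1\sigma_2\sigma_3
\pmod\Lambda,
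\]
so $\BC$ raises the order of any pole on $\Lambda=0$ by exactly $2$. This
proves the claim.

Thus $U$ is a polynomial in $y$, of degree at most $N-2$ by \eqref{EqTop}.
At $y=-1$ we have $\Lambda=(u+v)^2\neq0$. The operator $C_3$ lowers the
order of vanishing at $y=-1$ by at most one, and $M_3^\dagger$ does not
lower it. Each term of \eqref{EqSstar} contains at most two factors $C_3$,
so $U$ is divisible by $(1+y)^{N-2}$. Comparing leading coefficients, we
find
\[
U=(1+y)^{N-2}\,\Pi_{N-1}(u+v)^{-N}.
\]
Finally, $\Pi_{N-1}\gamma_{N-2}(\xi)\gamma_{N-2}(\eta)
=16\gamma_N(\xi)\gamma_N(\eta)$, so \eqref{EqE1} gives
\[
\Pi_{N-1}(u+v)^{-N}=4N^2(N^2-1)(u+v)^{-N-2}.
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{MainTheorem}}
Expand the right side of Theorem \ref{TheoremS}, c) for $\lambda=\pm n$ by
Proposition \ref{PropExpansions}, with \eqref{EqE2} and \eqref{EqE4}
differentiated once in $y$. Using \eqref{EqDuplication}, we obtain
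\begin{align}
S^*\psi^{n}&=2\sum_{l=1}^{n-1}(2l+1)\iint\Omega\,\phi_{jkl}\,
d\mu(\nu_1)d\mu(\nu_2),\label{EqU1}\\
S^*\psi^{-n}&=-2\sum_{(j,k)\in I_n}(2j+1)(2k+1)\int\Omega^{-1}\phi_{jkl}\,
d\mu(\nu).\label{EqU4}
\end{align}
By Theorem \ref{TheoremS}, b), this determines the eigenfunction expansion
of $Z_0$ up to an element of the kernel of $S^*$. The next two propositions
deal with that element.

\begin{prop}\label{PropOrthogonal}
For $\beta=1$ and $t\geq0$,
\begin{multline}\label{EqZ1}
Z_t=1+\frac\pi2\int_0^\infty\frac{\gamma_n(2i\nu)}{\gamma_n(1)}
\tanh^2(\pi\nu)\,e^{-t(\nu^2+1/4)}\,\Psi_\nu\,d\nu\\
+2\sum_{l=1}^{n-1}(2l+1)\iint\frac{\Omega\,\Phi_{jkl}}{\Pi_l\Pi_{l+1}}\,
e^{t(a+b-c)/2}\,d\mu(\nu_1)d\mu(\nu_2).
\end{multline}
\end{prop}
\begin{proof}
The right side is admissible and solves $\partial_tZ=\frac12\AC Z$. By
Lemma \ref{LemmaUnique} it remains to treat $t=0$. Let $\Sigma$ be the
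second line of \eqref{EqZ1} at $t=0$, and write
\[
G=\psi^n-\Sigma=\sum_{d=0}^nG_d(u,v)y^d .
\]
Then $S^*G=0$ by \eqref{EqU1} and Theorem \ref{TheoremS}, b). Also $\AC G$
is continuous across $\Lambda=0$, so \eqref{EqWard} holds. Put
\[
H(u,v)=\frac\pi2\int_0^\infty\frac{\gamma_n(2i\nu)}{\gamma_n(1)}
\tanh^2(\pi\nu)\,p_\nu(u)p_\nu(v)\,d\nu .
\]

\emph{Step 1. We have $G_d\in\TC$ for $d\geq2$, and $G_1-H\in\TC$.}
For $n=1$ we have $G=\psi$, and $G_1=H$ by \eqref{EqMehler}. Let $n\geq2$.
The coefficients of $\psi^n$ lie in $\TC$ by \eqref{EqE1}. To handle
$\Sigma$, apply to \eqref{EqPhi} the recurrences
\[
uP_j=\frac{(j+1)P_{j+1}+jP_{j-1}}{2j+1},\qquad
\sigma P_j'=\frac{j(j+1)}{2j+1}(P_{j+1}-P_{j-1}).
\]
Each coefficient of $\Phi_{jkl}$ in $y$ becomes a combination of products
$P_{j+p}(u)P_{k+q}(v)$, where $(p,q)$ is $(0,0)$, $(\pm1,\pm1)$,
$(\pm2,0)$ or $(0,\pm2)$. Extend the integrals to $\R^2$. By the symmetries
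$j\mapsto-1-j$ and $k\mapsto-1-k$ we need only consider $p,q\geq0$.

The terms with $p=q=0$ lie in $\TC$. In the other terms we move the lines
of integration in $j$ and $k$ to the left, simultaneously, by $p$ and $q$.
If no pole is met, the term lies in $\TC$. Note that
$d\mu(\nu_1)=(j+\frac12)\cot(\pi j)\,d\nu_1$. Up to a polynomial factor, the
measure and the recurrences together contribute
\[
(j+1)\cot\pi j\quad(p=1),\qquad
\frac{(j+1)(j+2)}{2j+3}\cot\pi j\quad(p=2).
\]
These functions are holomorphic for
$-\frac12-p\leq\operatorname{Re}j\leq-\frac12$. The same applies to $k$.
During the motion $|\operatorname{Re}\xi|\leq2$ and
$|\operatorname{Re}\eta|\leq2$. So $\Omega$ stays holomorphic, and so does
$1/(\Pi_l\Pi_{l+1})$ if $l\geq3$.

For $l\leq2$ the shifted terms in the coefficients of $y^d$, $d\geq1$, are
of two kinds. For $l=2$ the coefficient of $y$ contains the shifts $(2,0)$
and $(0,2)$. The first carries the polynomial factor
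\[
3(\KC-2j\kappa_1)=3(\xi+2)(\eta+2)(\xi-3)(\eta-3),
\]
which cancels the zeros of $\Pi_2$ that are met. The second is symmetric.
For $l=1,2$ the coefficient of $y^l$ contains the shift $(1,1)$, in the term
\[
2(2l-1)(\xi+l)(\xi-l-1)\big((l+1)^2-\eta^2\big)
\frac{(j+1)(k+1)}{(2j+1)(2k+1)}P_{j+1}(u)P_{k+1}(v).
\]
Here $\operatorname{Re}\eta=0$, while $\operatorname{Re}\xi$ moves from $0$
to $-2$. The factor $\xi+l$ cancels the zero of $\Pi_l$. So the only pole
that survives is at $\xi=-2$, for $l=d=1$.

In this last term we stop both lines at a distance $\delta>0$ from their
final position, and replace $j,k$ by $j-1,k-1$. The contribution of the
four shifts $(\pm1,\pm1)$ becomes
\[
\iint_{\R^2}\frac{\chi}{\xi}\,P_j(u)P_k(v)\,d\nu_1d\nu_2,\qquad
\chi=-3\,\frac{\gamma_n(\xi-2)\gamma_n(\eta)}{\gamma_n(1)\gamma_n(2)}\,
\frac{jk\cot\pi j\,\cot\pi k}{(3-\xi)(1-\eta^2)},
\]
where now $j=-\frac12+\delta+i\nu_1$ and $k=-\frac12+\delta+i\nu_2$. As
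$\delta\to0$, the factor $1/\xi$ tends to its principal value plus $\pi$
times the delta function of $\nu_1+\nu_2$. For $\delta=0$ and
$\nu_1=-\nu_2=\nu$ we have
\[
\chi=-\frac14\,\frac{\gamma_n(2i\nu)}{\gamma_n(1)}\tanh^2\pi\nu .
\]
So the delta function contributes $-H$ to the coefficient of $y$ in
$\Sigma$. The last expression is even in $\nu$. Hence averaging $\chi/\xi$
over $(\nu_1,\nu_2)\mapsto(-\nu_1,-\nu_2)$ removes its singularity, and the
principal value lies in $\TC$. This proves Step 1.

\emph{Step 2. We have $G=G_0+yG_1$.}
Suppose that $G$ has degree $d\geq2$. Then $\Pi_{d-1}G_d=0$ by
\eqref{EqTop}. But $G_d\in\TC$, and $\Pi_{d-1}\geq1$ for real
$\nu_1,\nu_2$. The uniqueness statement of Section \ref{SectionLegendre}
gives $G_d=0$, a contradiction.

\emph{Step 3. Identification of $G$.}
Condition \eqref{EqWard} now reads
\[
2\partial_{z_\alpha}G_0+2z_\alpha\partial_{z_\alpha}G_1+G_1=0,\qquad\alpha=1,2.
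\]
Eliminating $G_0$ gives
$2(z_1-z_2)\partial_{z_1}\partial_{z_2}G_1=(\partial_{z_1}-\partial_{z_2})G_1$.
In the variables $u,v$ this is $(\Delta_u-\Delta_v)G_1=0$. The function $H$
solves the same equation, and $G_1-H\in\TC$. Since $\nu_1^2\neq\nu_2^2$
almost everywhere, uniqueness gives $G_1=H$.

Consequently $G$ differs from the single integral in \eqref{EqZ1} at $t=0$
by a function independent of $y$. This difference satisfies \eqref{EqWard},
so it is constant. At $u=v=y=1$ all $\Phi_{jkl}$ and $\Psi_\nu$ vanish and
$\psi=1$. Hence the constant is $1$.
\end{proof}

\begin{prop}\label{PropSymplectic}
For $\beta=4$ and $t\geq0$,
\begin{equation}\label{EqZ4}
Z_t=G^{(t)}-2\sum_{(j,k)\in I_n}(2j+1)(2k+1)\int
\frac{\Phi_{jkl}}{\Omega\,\Pi_l\Pi_{l+1}}\,e^{t(c-a-b)}\,d\mu(\nu).
\end{equation}
Here $G^{(t)}=A_0+A_1/(1+y)$, where $A_0,A_1$ are polynomials in $u,v$
whose coefficients depend only on $t$. If $n$ is even, then $G^{(t)}=1$.
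\end{prop}
\begin{proof}
Let $\Sigma$ be the second term of \eqref{EqZ4} at $t=0$, with its sign.
Let $\RC$ be the space of polynomials in $u,v,(1+y)^{-1}$ of degree at most
$n$ in each of $u$ and $v$. We first show that $\AC^m\Sigma\in\RC$ for all
$m\geq0$. By \eqref{EqDuplication} and the definition of $\Pi_l$,
\[
\gamma_n(l)\gamma_n(l+1)=\frac{2^{1-2n}\pi^2}{\cosh\pi\nu}
\prod_{d=0}^{n-1}\big(d(d+1)-c\big),\qquad
\Pi_l\Pi_{l+1}=\prod_{d=\xi,\,\xi-1,\,|\eta|,\,|\eta|-1}\big(d(d+1)-c\big).
\]
Each factor of the second product occurs in the first. A factor is repeated
only in the following cases, and there \eqref{EqPhi} compensates for the
repetition.
\begin{itemize}
\item If $j=k>0$, the factor $c$ occurs twice, and the coefficients of $h$
and $h'$ in \eqref{EqPhi} are divisible by $c$.
\item If $j>k=0$, the factor $c-a$ occurs twice, and these coefficients are
divisible by $c-a$. The case $k>j=0$ is symmetric.
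\item If $j=k=0$, the factor $c$ occurs three times, and these coefficients
are divisible by $c^2$.
\end{itemize}
The operator $\AC^m$ only inserts the factor $(a+b-c)^m$. So each integrand
in $\AC^m\Sigma$ has the form
$\pi\big(B_1p_\nu'(y)+B_0p_\nu(y)\big)/\cosh\pi\nu$. Here $B_1$ and $B_0$
are polynomials in $u,v,y,c$. Their degrees in $y$ are at most $2$ and $1$,
and their degrees in $u$ and in $v$ are at most $n$. By \eqref{EqE2},
\[
\int\frac{\pi\,c^d\,p_\nu(y)}{\cosh\pi\nu}\,d\mu(\nu)=\Delta_y^d\,\frac1{1+y},
\]
and this is a polynomial in $(1+y)^{-1}$ without constant term. Hence
$\AC^m\Sigma\in\RC$.

We also have $\AC^m\psi^{-n}=(-1)^m(\LC^mF)(1,\ldots,1)\in\RC$. Put
$G=\psi^{-n}-\Sigma$. Then $\AC^mG\in\RC$, and
$S^*\AC^mG=\BC^mS^*G=0$ by \eqref{EqU4} and Theorem \ref{TheoremS}.
Suppose that an element of $\RC$ has the leading term $A(u,v)(1+y)^{-d}$ at
$y=-1$, with $d\geq2$. Then its image under $S^*$ has the nonzero leading
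term
\[
4d^2(d^2-1)\,A(u,v)\,(u+v)^{-2}(1+y)^{-d-2},
\]
which comes from $C_3^2\Lambda^{-1}$. So every $\AC^mG$ has at most a simple
pole at $y=-1$. These functions therefore span a finite-dimensional
$\AC$-invariant space, and we define $G^{(t)}=e^{-t\AC}G$ in that space.
Lemma \ref{LemmaUnique} now gives \eqref{EqZ4}.

Let $n$ be even. Then $G=A_0+A_1/(1+y)$ is invariant under
$u\leftrightarrow v$ and under $(u,v)\mapsto(-u,-v)$. So $A_0$ and $A_1$ are
polynomials in $\zeta_\alpha=1+z_\alpha$, and \eqref{EqWard} becomes
\[
(2\zeta_\alpha\partial_{\zeta_\alpha}-1)A_1
=-2\zeta_\alpha^2\partial_{\zeta_\alpha}A_0,\qquad\alpha=1,2 .
\]
Suppose that $\zeta_1^p\zeta_2^q$ occurs in $A_1$. The two equations force
$p,q\geq2$. By the first one, $\zeta_1^{p-1}\zeta_2^q$ occurs in $A_0$. By
the second one, $\zeta_1^{p-1}\zeta_2^{q+1}$ then occurs in $A_1$. Taking
$p$ minimal gives a contradiction. Hence $A_1=0$ and $A_0$ is constant.
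Evaluation at $u=v=y=1$ gives $G=1$.
\end{proof}

We can now finish the proof of Theorem \ref{MainTheorem}. Fix $t>0$, and let
\[
R(u)=\E\sum_{i=1}^N\frac1{x_i(t)+u}
=\int_1^\infty\frac{\rho_{\beta,n}(x,t)}{x+u}\,dx .
\]
For $v=1$ we have $Q(x)=(x+u)^2$. So $\partial_yZ_t(u,1,u)$ equals $R(u)$ if
$\beta=1$, and $-2R(u)-\varepsilon/(1+u)$ if $\beta=4$. By \eqref{EqLine}
and \eqref{EqZ1}, for $\beta=1$ and $u\geq1$,
\begin{multline}\label{EqR1}
R(u)=\frac\pi2\int_0^\infty\frac{\gamma_n(2i\nu)}{\gamma_n(1)}
\tanh^2(\pi\nu)\,e^{-t(\nu^2+1/4)}p_\nu(u)\,d\nu\\
+4\sum_{l=1}^{n-1}(2l+1)\iint\frac{\Omega\,W_{jkl}(u)}{\Pi_l\Pi_{l+1}}\,
e^{t(a+b-c)/2}\,d\mu(\nu_1)d\mu(\nu_2).
\end{multline}
By \eqref{EqZ4}, for $\beta=4$,
\begin{equation}\label{EqR4}
R(u)=R_0(u)+2\sum_{(j,k)\in I_n}(2j+1)(2k+1)\int
\frac{W_{jkl}(u)}{\Omega\,\Pi_l\Pi_{l+1}}\,e^{t(c-a-b)}\,d\mu(\nu).
\end{equation}
Here $R_0$ is rational with no finite pole other than $u=-1$, and $R_0=0$
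for even $n$.

The function $p_\nu$ is holomorphic in $\C\setminus(-\infty,-1]$, and
continues across $(-\infty,-1)$ from either side. By Legendre's equation and
Gronwall's inequality, $p_\nu$ and $p_\nu'$ are $O(e^{C\nu})$, locally
uniformly up to both sides of this cut. Because of the Gaussian factors,
\eqref{EqR1} and \eqref{EqR4} hold in the whole cut plane, and boundary
values may be taken under the integrals. Stieltjes inversion gives
\[
\rho_{\beta,n}(x,t)=\frac{R(-x-i0)-R(-x+i0)}{2\pi i},\qquad x>1 .
\]
By \eqref{EqMehler}, the same operation takes $p_\nu$ to
$\pi^{-1}\cosh(\pi\nu)p_\nu(x)$, and $p_\nu'$ to
$-\pi^{-1}\cosh(\pi\nu)p_\nu'(x)$. It annihilates $R_0$. The other Legendre
function in \eqref{EqW} is a polynomial, of parity $(-1)^l$ for $\beta=1$ and
$(-1)^j$ for $\beta=4$. Hence $W_{jkl}(u)$ is replaced by
\[
(-1)^l\,\frac{\cosh\pi\nu_1}{\pi}\,W_{jkl}(x)\quad(\beta=1),\qquad
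(-1)^j\,\frac{\cosh\pi\nu}{\pi}\,W_{jkl}(x)\quad(\beta=4).
\]
This gives both formulas of Theorem \ref{MainTheorem}. \qed

\begin{rem}
As a check, take $\beta=4$, $n=4$, $t=0$, and put $r=1/(1+u)$. The terms of
\eqref{EqR4} with $(j,k)=(0,0),(1,1),(2,0),(0,2)$ are
\[
r+\tfrac49r^2+\tfrac29r^3,\quad \tfrac14+\tfrac23r^2-\tfrac23r^3,\quad
-\tfrac14+r-\tfrac{19}{18}r^2+\tfrac29r^3,\quad -\tfrac1{18}r^2+\tfrac29r^3 .
\]
Their sum is $2r$, as it must be for two particles at $x=1$.
\end{rem}

\section{The density for thick wires}
\begin{thm}\label{TheoremThick}
The following limits hold locally uniformly in $x>1$ and $t>0$.

a) As $n\to\infty$, the density $\rho_{1,n}(x,t)$ converges to
\begin{multline*}
\frac12\int_0^\infty\tanh(\pi\nu)\sinh(\pi\nu)\,e^{-t(\nu^2+1/4)}p_\nu(x)\,d\nu\\
+\frac4\pi\sum_{l=1}^{\infty}(-1)^l(2l+1)\iint
\frac{W_{jkl}(x)}{\Pi_l\Pi_{l+1}}\,e^{t(a+b-c)/2}
\cosh(\pi\nu_1)\,d\mu(\nu_1)d\mu(\nu_2).
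\end{multline*}

b) As $n=2N+\varepsilon\to\infty$ with $\varepsilon$ fixed, the density
$\rho_{4,n}(x,t)$ converges to
\[
\frac2\pi\sum_{\substack{j,k\geq0\\ j+k\equiv\varepsilon\ (\mathrm{mod}\ 2)}}
(-1)^j(2j+1)(2k+1)\int\frac{W_{jkl}(x)}{\Pi_l\Pi_{l+1}}\,e^{t(c-a-b)}
\cosh(\pi\nu)\,d\mu(\nu).
\]
All sums and integrals converge absolutely.
\end{thm}
\begin{proof}
By Stirling's formula, $\gamma_n(\xi)/\gamma_n(0)\to1$ for each fixed
$\xi\in\C$. The function $\gamma_n$ is even and log-convex on $(-n-1,n+1)$,
and $|\gamma_n(\xi)|\leq\gamma_n(\operatorname{Re}\xi)$ when
$\operatorname{Re}\xi$ lies in this interval. So in Theorem
\ref{MainTheorem}, a) both $\Omega$ and $\gamma_n(2i\nu)/\gamma_n(1)$ lie in
$(0,1]$. In part b) of that theorem $\xi\geq1$, and
\[
0<\Omega^{-1}\leq\frac{\gamma_n(1/2)^2}{\gamma_n(1)\gamma_n(0)}\leq1 .
\]
The denominators $\Pi_l\Pi_{l+1}$ are bounded below. Locally uniformly in
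$x$, the function $W_{jkl}(x)$ grows at most exponentially in the spectral
parameters, while the factor containing $t$ is Gaussian in all of them.
Dominated convergence completes the proof.
\end{proof}

\begin{rem}
We have $\E\sum T_i=2R(1)$ and $W_{jkl}(1)=c(c-a-b)$. At $u=1$ and for
$\varepsilon=0$, the limits of \eqref{EqR1} and \eqref{EqR4} thus give back
the mean conductance found in \cite{zirnbauer,mmz,bf}, up to the choice of
units.
\end{rem}

\end{document}
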